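# Sharp normal approximation for Langevin Monte Carlo averages in Wasserstein distance and Fisher information

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the normalized average of $n$ iterates of the unadjusted Langevin algorithm with step size $\eta$, for a strongly convex and smooth potential on $\mathbb R^d$. We prove that its distance to the Gaussian limit is $O\big(\sqrt{d/(n\eta)}+\sqrt{dn\eta^3}\big)$. The bound holds in every Wasserstein distance $\mathcal W_p$, $p<\infty$. It also holds for the square root of the relative Fisher information, and hence in total variation. No third derivative of the potential is needed. A matching lower bound in $\mathcal W_1$ shows that the rate is optimal jointly in $d$, $n$ and $\eta$. This improves the theorem of Shen, Su and Wang by a factor of at least $d^{3/2}$.

## 1. Introduction

### 1.1. Setting

Throughout, $U\in C^2(\mathbb R^d)$ and
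$$\alpha I\preceq\nabla^2U\preceq\beta I,\qquad 0<\alpha\le\beta,\qquad 0<\eta\le\frac1{2\beta}.\tag{1}$$
Let $\kappa=\beta/\alpha$, let $x_*$ be the minimizer of $U$, and let $\pi\propto e^{-U}$. The unadjusted Langevin algorithm is the Markov chain
$$X_{k+1}=X_k-\eta\nabla U(X_k)+\sqrt{2\eta}\,\xi_{k+1},$$
where the $\xi_k$ are independent standard Gaussian vectors. Its invariant law is $\pi_\eta$. We allow a burn-in of $b\ge0$ steps: the chain starts at time $-b$ from a point $X_{-b}$ independent of the noise.

Let $g:\mathbb R^d\to\mathbb R^m$ be 1-Lipschitz, with $m\le d$. The main case is $g(x)=x$. Put
$$W=\sqrt{\frac\eta n}\sum_{k=0}^{n-1}\big(g(X_k)-\pi(g)\big),\qquad \widetilde W=\sqrt{\frac\eta n}\sum_{k=0}^{n-1}\big(g(X_k)-\pi_\eta(g)\big),\qquad T=\alpha n\eta .$$
Let $Y$ be the stationary solution of $dY_t=-\nabla U(Y_t)dt+\sqrt2\,dB_t$, with generator $\mathcal A$, and let $\bar X$ be the stationary chain. Their asymptotic covariances are
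$$\Sigma=2\int_0^\infty\operatorname{Cov}\big(g(Y_0),g(Y_t)\big)\,dt,\qquad \Sigma_\eta=\eta\sum_{k\in\mathbb Z}\operatorname{Cov}\big(g(\bar X_0),g(\bar X_k)\big).$$
Equivalently, $\Sigma=2\pi(\nabla\varphi\nabla\varphi^\top)$, where $\mathcal A\varphi=g-\pi(g)$. This is the definition used in [19].

We write $|\cdot|$ for the Euclidean norm of a vector and for the **Hilbert–Schmidt** norm of a matrix, and $\|\cdot\|_p=(\mathbb E|\cdot|^p)^{1/p}$. The operator norm is $\|\cdot\|_{\rm op}$, and $\gamma$ is the standard Gaussian law. Unless stated otherwise, $C$ is a universal constant.

The relative Fisher information of a random vector $Z$ with density $f$ is
$$\mathcal I(Z)=\mathbb E\,|\nabla\log f(Z)+Z|^2 .$$
The logarithmic Sobolev, Talagrand and Pinsker inequalities (see [4]) give
$$\max\{\mathcal W_2(Z,\gamma),\,2d_{\rm TV}(Z,\gamma)\}\le\sqrt{2\,\mathrm{KL}(Z\,\|\,\gamma)}\le\sqrt{\mathcal I(Z)}.\tag{2}$$

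### 1.2. Previous results

Shen, Su and Wang [19, Theorem 1.3] take $g(x)=x$, a stationary start, and $\eta<\alpha/(2\beta^2)$. They also assume that $U\in C^5$, with derivatives of orders three to five bounded by $M$ in operator norm. They prove
$$\mathcal W_1(\Sigma^{-1/2}W,\gamma)\le C_{\alpha,\beta,M}\Big[\frac{d^2}{\sqrt{n\eta}}+\frac{d^3\log(end)}{\sqrt n}+\sqrt\eta\,d^2+\sqrt{n\eta^3}\,d^{5/2}\Big].\tag{3}$$
To our knowledge, this is the best previous bound that is explicit in $d$, $n$ and $\eta$. The closest related results are as follows.

* Zhang and Xie [22] obtain the rate $n^{-1/2}$ in $\mathcal W_1$ for geometrically ergodic chains. Their constants depend on the chain, and so here on $d$ and $\eta$. Their later $\mathcal W_p$ bounds [23] concern uniformly ergodic chains, which excludes the Langevin algorithm.
* Fang, Koike and Su [9] prove martingale limit theorems in $\mathcal W_p$. For isotropic increments their rate is $d^{3/2}\log n/\sqrt n$, assuming ellipticity and a deterministic total conditional covariance. Ye, Wang and Zhang [21] obtain the rate $t^{-1/2}$ in $\mathcal W_1$ for scalar averages of continuous-time underdamped dynamics.
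* Pedrotti and Whalley [16] prove the bias bound $\mathcal W_2(\pi_\eta,\pi)\le6\eta\sqrt{\kappa\beta d}$ without third derivatives. We use their argument in Lemma 7.
* For *independent* summands satisfying a Poincaré inequality, the rate $\sqrt{d/n}$ in $\mathcal W_2$ is due to Courtade, Fathi and Pananjady [7]. Rates in Fisher information and entropy appear in [3, 12, 8]. For mixing sequences, Johnson [11] proves convergence in Fisher information after Gaussian smoothing.

### 1.3. Results

Set $D_p=0$ if $X_{-b}\sim\pi_\eta$. For any other initial law, set
$$D_p=e^{-\alpha\eta b}\big(\sqrt d+\sqrt\alpha\,\|X_{-b}-x_*\|_p\big).$$

**Theorem 1 (Wasserstein distances).** *Assume (1). For all $n\ge1$ and $p\ge2$, whenever the covariance involved is invertible,*
$$\mathcal W_p(\Sigma^{-1/2}W,\gamma)\le Cp^{3/2}\,\|(\alpha^2\Sigma)^{-1}\|_{\rm op}\Big[\frac{\sqrt m+D_p}{\sqrt T}+\beta\eta\sqrt{dT}\Big],$$
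$$\mathcal W_p(\Sigma_\eta^{-1/2}\widetilde W,\gamma)\le Cp^{3/2}\,\|(\alpha^2\Sigma_\eta)^{-1}\|_{\rm op}\,\frac{\sqrt m+D_p}{\sqrt T}.$$

**Theorem 2 (Fisher information).** *Assume (1) and let $g(x)=x$. Then $\alpha^2\Sigma$ and $\alpha^2\Sigma_\eta$ are both $\succeq(14\kappa)^{-2}I$. If $T\ge4$, then*
$$\sqrt{\mathcal I(\Sigma^{-1/2}W)}\le C\kappa^2\Big[\frac{\sqrt d+D_2}{\sqrt T}+\beta\eta\sqrt{dT}\Big],\qquad \sqrt{\mathcal I(\Sigma_\eta^{-1/2}\widetilde W)}\le C\kappa^2\,\frac{\sqrt d+D_2}{\sqrt T}.$$

Since $\alpha/(2\beta^2)\le1/(2\beta)$, these theorems apply throughout the setting of (3). There they give
$$\boxed{\ \mathcal W_1(\Sigma^{-1/2}W,\gamma)\le\mathcal W_2(\Sigma^{-1/2}W,\gamma)\le C\kappa^2\delta,\qquad \delta:=\sqrt{\frac d{\alpha n\eta}}+\beta\sqrt{\alpha\,d\,n\eta^3}.\ }\tag{4}$$

**Theorem 3 (Optimality).** *Let $0<\alpha<\beta$. There is a smooth $u:\mathbb R\to\mathbb R$ with $u'(0)=0$, $\alpha\le u''\le\beta$ and bounded higher derivatives, and there are $c,\eta_0>0$ depending only on $\kappa$, such that the following holds. Take $U(x)=\sum_{i=1}^du(x_i)$, $g(x)=x$ and a stationary start. For all $d\ge1$, $\alpha\eta\le\eta_0$ and $T\ge4$,*
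$$\mathcal W_1(\Sigma^{-1/2}W,\gamma)\ge c\,\delta,\qquad d_{\rm TV}(\Sigma^{-1/2}W,\gamma)\ge c\min(1,\delta^2),$$
$$\inf_{\nu\ \mathrm{Gaussian}}\mathcal W_1(\Sigma_\eta^{-1/2}\widetilde W,\nu)\ge c\sqrt{d/T}.$$

These potentials satisfy all the assumptions of [19], with $M$ independent of $d$. The results improve on (3) in four ways.

1. **The rate is sharp.** In the range of Theorem 3, the worst-case order of $\mathcal W_p$, $\sqrt{\rm KL}$ and $\sqrt{\mathcal I}$ is exactly $\delta$. The best step size is $\eta\asymp n^{-1/2}$, which gives $\sqrt d\,n^{-1/4}$. So $n\gg d^2$ is sufficient and, in that range, necessary. The bound (3) can tend to zero only if $n\gg d^{17/2}$.
2. **The distances are stronger.** By (2), Gaussian approximation holds uniformly over all Borel sets.
3. **The hypotheses are weaker.** We need only $U\in C^2$, and the start need not be stationary.
4. **Lipschitz observables are covered.** At stationarity, the second bound of Theorem 1 has no explicit dependence on $d$.

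We do not claim that the powers of $\kappa$ and $p$ are optimal.

### 1.4. Method

We build a Stein kernel from the Gaussian covariance identity, following the idea of [6, 15]. The kernel is a sum of local functions of the path, each bounded in operator norm. We control its fluctuations through the maximal correlation of the chain. The upper bounds never differentiate the kernel, so they need no third derivative of $U$.

Fisher information requires a second integration by parts. We split the kernel into an early part, a late part and a long-range part. For the early part we shift the path only at late times, and for the late part only at early times. The long-range part is handled by a Bismut-type formula [5].

## 2. Reductions and mixing estimates

**Scaling.** Replace $X$ by $\sqrt\alpha(X-x_*)$, $\eta$ by $\alpha\eta$, and $g$ by $\sqrt\alpha\,g(x_*+\cdot/\sqrt\alpha)$. This multiplies $W,\widetilde W$ by $\alpha$ and $\Sigma,\Sigma_\eta$ by $\alpha^2$. We may therefore assume
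$$\alpha=1,\qquad\beta=\kappa,\qquad x_*=0,\qquad T=n\eta,\qquad\eta\le1/(2\kappa).$$
Put $q=1-\eta$ and $G(x)=x-\eta\nabla U(x)$. Then $G(0)=0$ and $(1-\kappa\eta)I\preceq\nabla G\preceq qI$. The transition operator $P$ contracts Lipschitz constants, and every $\mathcal W_p$, by the factor $q$. Hence $\pi_\eta$ has all moments. Also $\pi_\eta(|x|^2)\le2\eta d/(1-q^2)$. We will often use
$$\frac{2\eta}{1-q^2}\le\frac43,\qquad\sum_{\ell\ge0}\eta q^\ell=1,\qquad\sum_{\ell\ge0}\eta q^\ell\,\ell\le\frac1\eta.\tag{5}$$

**Initial law.** Both $\mathcal W_p^p(\cdot,\gamma)$ and $\mathcal I$ are convex under mixtures. The upper bounds for a random start therefore follow from those for a deterministic start. If $X_{-b}\sim\pi_\eta$, the law of $W$ does not depend on $b$, and letting $b\to\infty$ removes $D_p$.

From now on, $X_{-b}=x$ is deterministic and $D=q^b(\sqrt d+|x|)$. Set $X_j=x$ for $j<-b$, and let $\mathcal F_j=\sigma(X_i:i\le j)$.

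**Observable.** We may assume $g\in C^1$. Indeed, mollifications of $g$ are 1-Lipschitz and converge uniformly. Their asymptotic covariances converge by dominated convergence, using (12) below.

For $j\le k$, define
$$J_{j,k}=\nabla G(X_{k-1})\cdots\nabla G(X_j),\qquad J_{k,k}=I .$$
Then $\|J_{j,k}\|_{\rm op}\le q^{k-j}$, and $\partial X_k/\partial\xi_j=\sqrt{2\eta}\,J_{j,k}$ for $j>-b$.

Write $\mathrm{MI}$ for mutual information. Part (c) below uses a standard shifted coupling; see [1], and [14] for related bounds.

**Lemma 4.** *Let $j\ge-b$.*

*(a) For Lipschitz $f\in C^1$, $\operatorname{Var}f(X_j)\le\frac{2\eta}{1-q^2}\mathbb E|\nabla f(X_j)|^2$. In particular, real 1-Lipschitz functions have variance at most $4/3$ under the law of $X_j$ and under $\pi_\eta$.*

*(b) For bounded measurable $f$, $\operatorname{Var}Pf(X_j)\le q^2\operatorname{Var}f(X_{j+1})$.*

*(c) For $N\ge1$, $\mathrm{MI}(X_j;X_{j+N})\le d/(N\eta)$.*

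*Proof.* (a) Apply the Gaussian Poincaré inequality in the noise variables and use $\|J_{i,j}\|_{\rm op}\le q^{j-i}$. For $\pi_\eta$, let $j\to\infty$.

(b) We have
$$\nabla Pf(y)=(2\eta)^{-1/2}\,\nabla G(y)\,\mathbb E\big[\xi f(G(y)+\sqrt{2\eta}\,\xi)\big].$$
Bessel's inequality gives $|\nabla Pf|^2\le\frac{q^2}{2\eta}\big(P(f^2)-(Pf)^2\big)$. By (a),
$$\operatorname{Var}Pf(X_j)\le\frac{q^2}{1-q^2}\big(\operatorname{Var}f(X_{j+1})-\operatorname{Var}Pf(X_j)\big),$$
which rearranges to the claim.

(c) Let $(y_k)$ be the chain started from $y_0=y$. With the same noise, define $z_0=z$ and, for $0\le k<N$,
$$z_{k+1}=G(z_k)+v_k+\sqrt{2\eta}\,\xi_{k+1},\qquad v_k=\frac{G(y_k)-G(z_k)}{N-k}.$$
By induction, $|y_k-z_k|\le(1-k/N)|y-z|$. Thus $z_N=y_N$ and $|v_k|\le|y-z|/N$.

The sequence $(z_k)$ is the chain from $z$ driven by the shifted noise $\xi_{k+1}+v_k/\sqrt{2\eta}$, which generates the same filtration as the original noise. The chain rule for relative entropy and data processing give
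$$\mathrm{KL}\big(P^N(y,\cdot)\,\|\,P^N(z,\cdot)\big)\le\sum_{k<N}\frac{\mathbb E|v_k|^2}{4\eta}\le\frac{|y-z|^2}{4N\eta}.$$
Average over independent $y,z$ with the law of $X_j$. By convexity of KL, the average of the left side is at least the mutual information. By (a), the average of $|y-z|^2$ is at most $8d/3$. ∎

**Lemma 5.** *Let $\ell\ge0$ and $p\ge2$. For $0\le k<n$, let $Z_k$ be a matrix-valued measurable function of $(X_{k-\ell-1},\dots,X_k)$ with $|Z_k|\le L$. Then*
$$\Big\|\sum_{k=0}^{n-1}(Z_k-\mathbb EZ_k)\Big\|_p\le CL\sqrt{pn(\ell+p/\eta)}.$$

*Proof.* Let $r=\ell+1+\lceil p/\eta\rceil$. For $i\ge1$, the Markov property and Lemma 4(b), applied entrywise, give
$$\|\mathbb E[Z_k\mid\mathcal F_{k-ir}]-\mathbb EZ_k\|_2\le Lq^{ir-\ell-1}\le Le^{-ip}.$$
This variable is bounded by $2L$, so its $L^p$ norm is at most $2Le^{-2i}$. The last bound also holds for $i=0$. Therefore $Z_k-\mathbb EZ_k=\sum_{i\ge0}\zeta_{k,i}$, where
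$$\zeta_{k,i}=\mathbb E[Z_k\mid\mathcal F_{k-ir}]-\mathbb E[Z_k\mid\mathcal F_{k-(i+1)r}],\qquad\|\zeta_{k,i}\|_p\le4Le^{-2i}.$$
For fixed $i$, and $k$ in a fixed residue class modulo $r$, these are martingale differences.

Euclidean martingale differences satisfy $\|\sum\zeta_k\|_p^2\le(p-1)\sum\|\zeta_k\|_p^2$. This is the standard 2-smoothness inequality for $L^p$ (cf. [17]): if $\mathbb E[\zeta\mid S]=0$, then $t\mapsto\|S+t\zeta\|_p^2$ has derivative zero at $0$ and second derivative at most $2(p-1)\|\zeta\|_p^2$.

A class of size $n_a$ thus contributes at most $4Le^{-2i}\sqrt{pn_a}$. Sum over $i$ and use $\sum_a\sqrt{n_a}\le\sqrt{rn}$. ∎

## 3. A Stein kernel

Let $F=W-\mathbb EW$ and $V=\operatorname{Cov}F$. For $-b<j\le n-1$, define
$$h_j=\eta\sum_{k=\max(j,0)}^{n-1}P^{k-j}g,$$
$$A_j=\int_0^1\!\!\int\nabla h_j\Big((1-s)G(X_{j-1})+sX_j+\sqrt{2\eta(1-s^2)}\,z\Big)\gamma(dz)\,ds .$$
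Set $A_j=0$ for $j\le-b$. The $m\times d$ matrix $A_j$ is a function of $(X_{j-1},X_j)$. Since $P^rg$ is $q^r$-Lipschitz,
$$\|A_j\|_{\rm op}\le q^{\max(-j,0)}\le1.\tag{6}$$
Define
$$K_k=\frac{2\eta}{\sqrt T}\sum_{j\le k}A_jJ_{j,k}^\top,\qquad Z_{k,\ell}=A_{k-\ell}\,J_{k-\ell,k}^\top\,\nabla g(X_k)^\top,\qquad\tau=\frac{2\eta}n\sum_{k=0}^{n-1}\sum_{\ell\ge0}Z_{k,\ell}.$$

**Proposition 6.** *Let $\Phi$ be a real Lipschitz $C^1$ function of $(X_k)_{-b<k<n}$, with partial gradients $\nabla_k\Phi$. Then*
$$\mathbb E[F\Phi]=\sum_k\mathbb E[K_k\nabla_k\Phi].\tag{7}$$
*In particular, for Lipschitz $\psi\in C^1(\mathbb R^m)$,*
$$\mathbb E[F\psi(F)]=\mathbb E[\tau\nabla\psi(F)],\qquad\text{and}\qquad\mathbb E\tau=V.\tag{8}$$
*If $\tau'$ is obtained from $\tau$ by keeping only a deterministic set of pairs $(k,\ell)$, then for $p\ge2$,*
$$\|\tau'\|_{\rm op}\le2,\qquad\|\tau'-\mathbb E\tau'\|_p\le Cp\sqrt{m/T}.\tag{9}$$

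*Proof.* The martingale decomposition of $F$ is
$$F=T^{-1/2}\sum_{-b<j<n}\big(h_j(X_j)-Ph_j(X_{j-1})\big).$$
For independent standard Gaussian vectors $\xi,\xi'$, the Gaussian covariance identity states that
$$\operatorname{Cov}(f_1(\xi),f_2(\xi))=\int_0^1\mathbb E\big\langle\nabla f_1(s\xi+\sqrt{1-s^2}\,\xi'),\nabla f_2(\xi)\big\rangle\,ds .$$
Apply it in $\xi_j$, conditionally on all other noise variables. Since $\sqrt{2\eta}\,\xi_j=X_j-G(X_{j-1})$, it gives
$$\mathbb E\big[(h_j(X_j)-Ph_j(X_{j-1}))\Phi\big]=\sqrt{2\eta}\,\mathbb E[A_j\nabla_{\xi_j}\Phi]=2\eta\sum_{k\ge j}\mathbb E[A_jJ_{j,k}^\top\nabla_k\Phi].$$
Summing over $j$ proves (7).

For $\Phi=\psi(F)$, we have $\nabla_k\Phi=\eta T^{-1/2}\nabla g(X_k)^\top\nabla\psi(F)$ if $k\ge0$, and $\nabla_k\Phi=0$ otherwise. This gives the first identity in (8). Taking $\psi$ linear gives the second.

Finally, $Z_{k,\ell}$ is a function of $(X_{k-\ell-1},\dots,X_k)$, with $\|Z_{k,\ell}\|_{\rm op}\le q^\ell$ and $|Z_{k,\ell}|\le\sqrt m\,q^\ell$. The first bound in (9) follows from (5). By Lemma 5, Jensen's inequality and (5),
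$$\|\tau'-\mathbb E\tau'\|_p\le C\sqrt{\frac{mp}n}\sum_{\ell\ge0}\eta q^\ell\sqrt{\ell+p/\eta}\le Cp\sqrt{\frac m{n\eta}}.\qquad\blacksquare$$

## 4. Means and covariances

The next lemma and its proof are due to Pedrotti and Whalley [16], up to the constant. We include the argument because we need its coupling form for $C^2$ potentials.

**Lemma 7.** *Start $\bar X_0\sim\pi_\eta$ and $Y_0\sim\pi$ independently, and drive both processes by the same Brownian motion. Then*
$$\limsup_{k\to\infty}\|\bar X_k-Y_{k\eta}\|_2\le\varepsilon:=4\kappa\eta\sqrt d .$$

*Proof.* Let $f=\nabla U$. Then $\pi(f)=0$, $\pi(|f|^2)=\pi(\Delta U)\le\kappa d$ and $\pi(|\nabla f|^2)\le\kappa^2d$. The error $e_k=\bar X_k-Y_{k\eta}$ satisfies
$$e_{k+1}=(I-\eta H_k)e_k+r_k,\qquad r_k=\int_0^\eta\big(f(Y_{k\eta+s})-f(Y_{k\eta})\big)ds,$$
where $H_k=\int_0^1\nabla^2U(Y_{k\eta}+te_k)\,dt$.

The operator $-\mathcal A$ is self-adjoint and nonnegative on $L^2(\pi)$. By spectral calculus, define
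$$\phi=\vartheta(-\mathcal A)f,\qquad\vartheta(\lambda)=\int_0^\eta\frac{1-e^{-s\lambda}}{1-e^{-\eta\lambda}}\,ds\in[0,\eta].$$
Then $\pi(|\phi|^2)\le\eta^2\kappa d$ and $(e^{\eta\mathcal A}-1)\phi=\int_0^\eta(e^{s\mathcal A}-1)f\,ds$. Write $\phi_k=\phi(Y_{k\eta})$. It follows that $\zeta_k=r_k-\phi_{k+1}+\phi_k$ has mean zero given the past up to time $k\eta$. Moreover,
$$\|f(Y_s)-f(Y_0)\|_2^2=2\langle f,(1-e^{s\mathcal A})f\rangle_\pi\le2s\,\pi(|\nabla f|^2)\le2s\kappa^2d,$$
$$\|\phi_{k+1}-\phi_k\|_2^2=2\langle\phi,(1-e^{\eta\mathcal A})\phi\rangle_\pi\le2\eta^3\kappa^2d .$$
Hence $\|\zeta_k\|_2^2\le8\eta^3\kappa^2d$.

The corrected error $y_k=e_k-\phi_k$ satisfies $y_{k+1}=(I-\eta H_k)y_k-\eta H_k\phi_k+\zeta_k$. Convexity of the square, in an eigenbasis of $H_k$, gives
$$|(I-\eta H_k)y_k-\eta H_k\phi_k|^2\le q|y_k|^2+\eta\kappa|\phi_k|^2 .$$
Thus $\|y_{k+1}\|_2^2\le q\|y_k\|_2^2+9\eta^3\kappa^2d$, and $\limsup\|y_k\|_2\le3\kappa\eta\sqrt d$. Adding $\|\phi_k\|_2$ completes the proof. ∎

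**Lemma 8.** *We have $\Sigma,\Sigma_\eta\preceq3I$, and*
$$|\mathbb E\widetilde W|+|V-\Sigma_\eta|\le C\,\frac{\sqrt m+D}{\sqrt T},\qquad|\Sigma_\eta-\Sigma|\le C(\varepsilon\sqrt m)^{1/2},\tag{10}$$
$$|\mathbb EW|+|V-\Sigma|\le C\Big[\frac{\sqrt m+D}{\sqrt T}+\kappa\eta\sqrt{dT}\Big].\tag{11}$$

*Proof.* Let $\Gamma_k=\operatorname{Cov}(g(\bar X_0),g(\bar X_k))$ and $\Gamma(t)=\operatorname{Cov}(g(Y_0),g(Y_t))$. The functions $P^kg$ and $e^{t\mathcal A}g$ have Lipschitz constants at most $q^k$ and $e^{-t}$. Lemma 4(a) and the Poincaré inequality for $\pi$, with constant 1, give
$$\|\Gamma_k\|_{\rm op}\le\tfrac43q^{|k|},\qquad\|\Gamma(t)\|_{\rm op}\le e^{-|t|}.\tag{12}$$
So $\Sigma$, $\Sigma_\eta$ and $\bar V:=\eta\sum_{|k|<n}(1-|k|/n)\Gamma_k$ have operator norm at most 3.

For random vectors $Z,Z'$, Cauchy–Schwarz applied row by row gives
$$|\operatorname{Cov}(Z,Z')|\le\|Z\|_2\,\|\operatorname{Cov}Z'\|_{\rm op}^{1/2}.\tag{13}$$

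*The first bound in (10).* Run $\bar X$ from time $-b$ with the same noise as $X$. Let $\bar W$ be the statistic $\widetilde W$ computed from $\bar X$. It is centered, with covariance $\bar V$. By contraction,
$$\|\widetilde W-\bar W\|_2\le\frac\eta{\sqrt T}\sum_{k\ge0}q^{k+b}\|x-\bar X_{-b}\|_2\le\frac{2D}{\sqrt T}.\tag{14}$$
This bounds $|\mathbb E\widetilde W|$. Since $\|V\|_{\rm op}\le2$ by (8) and (9), inequality (13) also gives $|V-\bar V|\le CD/\sqrt T$. Finally, $\min(1,k/n)\le\sqrt{k/n}$, so
$$|\bar V-\Sigma_\eta|\le3\sqrt m\sum_{k\ge1}\eta q^k\sqrt{k/n}\le3\sqrt{m/T}.$$

*The second bound in (10).* In the coupling of Lemma 7, for all $j,k\ge0$,
$$\Gamma_k-\Gamma(k\eta)=\operatorname{Cov}\big(g(\bar X_j)-g(Y_{j\eta}),\,g(\bar X_{j+k})\big)+\operatorname{Cov}\big(g(Y_{j\eta}),\,g(\bar X_{j+k})-g(Y_{(j+k)\eta})\big).$$
Apply (13) and let $j\to\infty$. Together with (12), this gives, for all $k\in\mathbb Z$,
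$$|\Gamma_k-\Gamma(k\eta)|\le3\min\big(\varepsilon,\sqrt m\,e^{-|k|\eta}\big)\le3(\varepsilon\sqrt m)^{1/2}e^{-|k|\eta/2}.$$
Therefore $|\Sigma_\eta-\eta\sum_k\Gamma(k\eta)|\le C(\varepsilon\sqrt m)^{1/2}$.

By reversibility, $\Gamma(t)$ is symmetric, and $t\mapsto v^\top\Gamma(t)v$ is nonnegative and nonincreasing on $[0,\infty)$. Comparing sums with integrals gives
$$\Big\|\eta\sum_{k\in\mathbb Z}\Gamma(k\eta)-\Sigma\Big\|_{\rm op}\le\eta\|\Gamma(0)\|_{\rm op}\le\eta .$$
The Hilbert–Schmidt norm of this difference is at most $\eta\sqrt m\le(\varepsilon\sqrt m)^{1/2}$, since $m\le d$.

*The bound (11).* We have $W-\widetilde W=\sqrt T(\pi_\eta(g)-\pi(g))$, whose norm is at most $\varepsilon\sqrt T$ by Lemma 7. Also $(\varepsilon\sqrt m)^{1/2}\le\sqrt{m/T}+\varepsilon\sqrt T$. Now use (10). ∎

## 5. Proof of Theorem 1

Let $Q\succ0$. We first show
$$\mathcal W_p(Q^{-1/2}F,\gamma)\le\sqrt p\,\|Q^{-1}\|_{\rm op}\,\|\tau-Q\|_p .\tag{15}$$
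This is the Stein kernel inequality of Ledoux, Nourdin and Peccati [13], in the Hilbert–Schmidt form of Fathi [10]. We recall a proof.

Put $F_0=Q^{-1/2}F$ and $\hat\tau=Q^{-1/2}\tau Q^{-1/2}$. This pair also satisfies the first identity in (8). Let $F_\theta=F_0\cos\theta+\xi\sin\theta$, with $\xi\sim\gamma$ independent of the chain. For $f\in C_c^\infty$ and $0<\theta<\pi/2$, identity (8) and Gaussian integration by parts give
$$\mathbb E\langle F_0,\nabla f(F_\theta)\rangle=\cos\theta\;\mathbb E\langle\hat\tau,\nabla^2f(F_\theta)\rangle=\cot\theta\;\mathbb E\langle\hat\tau\xi,\nabla f(F_\theta)\rangle .$$
Hence
$$\frac d{d\theta}\mathbb Ef(F_\theta)=\cos\theta\;\mathbb E\langle(I-\hat\tau)\xi,\nabla f(F_\theta)\rangle .$$
So the laws of $F_\theta$ solve the continuity equation with velocity $\cos\theta\,\mathbb E[(I-\hat\tau)\xi\mid F_\theta]$. The $\mathcal W_p$-length of such a curve is at most the integral of the $L^p$ norm of its velocity [2, Theorem 8.3.1]. Therefore $\mathcal W_p(F_0,\gamma)\le\|(I-\hat\tau)\xi\|_p$.

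For a fixed matrix $M$, Minkowski's inequality in $L^{p/2}$ gives $\|M\xi\|_p\le\sqrt p\,|M|$. This proves (15).

By (9) and (15), for any $v\in\mathbb R^m$,
$$\mathcal W_p\big(Q^{-1/2}(F+v),\gamma\big)\le\sqrt p\,\|Q^{-1}\|_{\rm op}\Big(Cp\sqrt{m/T}+|V-Q|\Big)+\|Q^{-1}\|_{\rm op}^{1/2}|v| .$$
Take $(Q,v)=(\Sigma,\mathbb EW)$ or $(\Sigma_\eta,\mathbb E\widetilde W)$. In both cases $\|Q^{-1}\|_{\rm op}\ge1/3$, and Lemma 8 completes the proof. ∎

## 6. Proof of Theorem 2

Let $g(x)=x$ and $T\ge4$, so that $n\ge8$. Put $N=\lfloor n/6\rfloor$. Then
$$N\eta\ge T/12\ge1/3,\qquad q^N\le e^{-N\eta}\le C/\sqrt T .$$

### Step 1. Two integration by parts formulas

Define the tent sequences
$$a_k^-=\frac{\sqrt T}{\eta N^2}\big(N-|k-N|\big)_+,\qquad a_k^+=a^-_{k-4N}.$$
They are supported in $\{1,\dots,2N-1\}$ and $\{4N+1,\dots,6N-1\}$ respectively, and $\eta T^{-1/2}\sum_ka_k^\pm=1$. Thus the path shift $X_k\mapsto X_k+a_k^\pm v$ changes $F$ into $F+v$. Let
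$$\Lambda_k^\pm=(a_{k+1}^\pm-a_k^\pm)I+\eta a_k^\pm\nabla^2U(X_k),\qquad S_\pm=\frac1{\sqrt{2\eta}}\sum_k\Lambda_k^\pm\xi_{k+1}.$$

The path $(X_k)_{-b<k\le n}$ has a $C^1$ density proportional to
$$\exp\Big(-\frac1{4\eta}\sum_{k=-b}^{n-1}|x_{k+1}-G(x_k)|^2\Big).$$
The derivative of its logarithm in the direction $(a_k^\pm v)_k$ is $-\langle S_\pm,v\rangle$.

Let $\Phi$ be a bounded measurable function of those coordinates $X_k$ for which $a_k^\pm=0$. Then $\Phi$ is constant on every line in this direction. Integrating by parts along these lines gives, for Lipschitz $\psi\in C^1$,
$$\mathbb E[\Phi\,\nabla\psi(F)]=\mathbb E[\Phi\,S_\pm\,\psi(F)].\tag{16}$$
All integrands are integrable because the path has Gaussian tails.

Each sum $S_\pm$ has $2N$ terms. The matrix $\Lambda_k^\pm$ is $\mathcal F_k$-measurable, with operator norm at most $\sqrt T(1+\kappa\eta N)/(\eta N^2)$. Hence
$$\frac1{2\eta}\sum_k\|\Lambda_k^\pm\|_{\rm op}^2\le\frac T{N\eta}\Big(\frac1{N\eta}+\kappa\Big)^2\le\sigma^2,\qquad\sigma:=14\kappa .$$
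Successive conditioning gives
$$\mathbb E[S_+S_+^\top\mid\mathcal F_{4N}]\preceq\sigma^2I,\qquad\mathbb Ee^{\langle v,S_-\rangle}\le e^{\sigma^2|v|^2/2}.\tag{17}$$

Take $\Phi=1$ in (16). This shows that $F$ has a weakly differentiable density $f_F$, with
$$\rho:=-\nabla\log f_F(F)=\mathbb E[S_+\mid F].$$
Taking $\psi$ linear gives $\mathbb E[S_+F^\top]=I$. By Cauchy–Schwarz and (17), $V\succeq\sigma^{-2}I$. In (10), let $n\to\infty$ and then $\eta\to0$. We obtain $\Sigma_\eta\succeq\sigma^{-2}I$ and $\Sigma\succeq\sigma^{-2}I$, which is the first assertion of the theorem.

### Step 2. Splitting the kernel

Write $\tau=\tau_0+\tau_1+\tau_2$, where:

* $\tau_0$ contains the terms with $\ell\ge N$;
* $\tau_1$ contains the terms with $\ell<N$ and $k\le4N$;
* $\tau_2$ contains the terms with $\ell<N$ and $k>4N$.

Let $M_i=\tau_i-\mathbb E\tau_i$. Then $M_1$ is a function of $(X_j)_{j\le4N}$, and $M_2$ is a function of $(X_j)_{j>3N}$. Applying (16) entrywise,
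$$\mathbb E[M_1\nabla\psi(F)]=\mathbb E[M_1S_+\psi(F)],\qquad\mathbb E[M_2\nabla\psi(F)]=\mathbb E[M_2S_-\psi(F)].\tag{18}$$

For $\tau_0$, use $J_{j,k}=J_{j+N,k}J_{j,j+N}$ for $k\ge j+N$, together with
$$\nabla_{\xi_i}[\psi(F)]=\eta\sqrt{2/n}\sum_{k=\max(i,0)}^{n-1}J_{i,k}^\top\nabla\psi(F).$$
These give
$$\tau_0\nabla\psi(F)=\sqrt{2/n}\sum_{-b<j<n-N}A_jJ_{j,j+N}^\top\,\nabla_{\xi_{j+N}}[\psi(F)].$$
The matrix $A_jJ_{j,j+N}^\top$ is $\mathcal F_{j+N-1}$-measurable. Gaussian integration by parts in $\xi_{j+N}$ therefore yields
$$\mathbb E[\tau_0\nabla\psi(F)]=\mathbb E[R\,\psi(F)],\qquad R=\sqrt{2/n}\sum_{-b<j<n-N}A_jJ_{j,j+N}^\top\xi_{j+N}.\tag{19}$$

For $Q\succ0$, write
$$\tau=Q+\tau_0+M_1+M_2+(V-Q-\mathbb E\tau_0).$$
Substitute this in (8), and use (16), (18) and (19). Since $\psi$ is arbitrary,
$$F-Q\rho=\mathbb E\big[\,R+M_1S_++M_2S_-+(V-Q-\mathbb E\tau_0)S_+\ \big|\ F\,\big].\tag{20}$$

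### Step 3. Bounding the four terms

The summands of $R$ are martingale differences. By (6),
$$\|R\|_2^2\le\frac2n\,d\,q^{2N}\Big(n+\frac1\eta\Big)\le\frac{Cd}T .$$
Since $M_1$ is $\mathcal F_{4N}$-measurable, (17) and (9) give
$$\|M_1S_+\|_2\le\sigma\|M_1\|_2\le C\sigma\sqrt{d/T}.$$
Since $|\mathbb E\tau_0|\le2\sqrt d\,q^N$, we also have
$$\|(V-Q-\mathbb E\tau_0)S_+\|_2\le\sigma\big(|V-Q|+C\sqrt{d/T}\big).$$

In the remaining term, $M_2$ lies in the future of $S_-$. We decouple the two by mutual information, a device used in [18]. Fix a matrix $M$ with singular values $s_i\le4$, and let $\lambda=1/(64\sigma^2)$. With an independent $\xi\sim\gamma$, (17) gives
$$\mathbb Ee^{\lambda|MS_-|^2}=\mathbb Ee^{\sqrt{2\lambda}\langle M^\top\xi,S_-\rangle}\le\mathbb Ee^{\lambda\sigma^2|M^\top\xi|^2}=\prod_i(1-2\lambda\sigma^2s_i^2)^{-1/2}\le e^{2\lambda\sigma^2|M|^2}.$$

By (9), $\|M_2\|_{\rm op}\le4$. Let $\mu$ be the joint law of $(M_2,S_-)$ and let $\nu$ be the product of its marginals. The function $f(M,S)=\lambda|MS|^2-2\lambda\sigma^2|M|^2$ then satisfies $\nu(e^f)\le1$. The entropy inequality $\mu(f)\le\mathrm{KL}(\mu\|\nu)+\log\nu(e^f)$ gives
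$$\|M_2S_-\|_2^2\le2\sigma^2\|M_2\|_2^2+64\sigma^2\,\mathrm{MI}(M_2;S_-).$$
The vector $S_-$ is $\mathcal F_{2N}$-measurable. By the Markov property, data processing and Lemma 4(c),
$$\mathrm{MI}(M_2;S_-)\le\mathrm{MI}(X_{2N};X_{3N})\le12d/T .$$
Together with (9), this gives $\|M_2S_-\|_2\le C\sigma\sqrt{d/T}$.

### Step 4. Conclusion

By (20) and Step 3,
$$\|F-Q\rho\|_2\le C\sigma\big(\sqrt{d/T}+|V-Q|\big).$$
For $v\in\mathbb R^d$, the negative logarithmic gradient of the density of $Q^{-1/2}(F+v)$, evaluated at that vector, is $Q^{1/2}\rho$. If $Q\succeq\sigma^{-2}I$, it follows that
$$\sqrt{\mathcal I\big(Q^{-1/2}(F+v)\big)}=\|Q^{-1/2}(F+v-Q\rho)\|_2\le C\sigma^2\big(\sqrt{d/T}+|V-Q|\big)+\sigma|v| .$$
Take $(Q,v)=(\Sigma,\mathbb EW)$ or $(\Sigma_\eta,\mathbb E\widetilde W)$ and apply Lemma 8. ∎

## 7. Proof of Theorem 3

We keep the normalization $\alpha=1$, $\beta=\kappa>1$. In this section, $c,C>0$ may depend on $\kappa$. Define $u$ by $u(0)=u'(0)=0$ and
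$$u''(x)=\frac{\kappa+1}2-\frac{\kappa-1}2\tanh x .$$
All derivatives of order at least two are bounded, and $u'''<0$ everywhere. Steps 1 and 2 take place in dimension one, with $g(x)=x$.

### Step 1. Asymmetry of order $T^{-1/2}$

Start from $x=0$, with any burn-in $b$. We claim that
$$\mathbb E[F\tau]\ge c/\sqrt T .\tag{21}$$

Here $G'\ge1-\kappa\eta>0$ and $G''=-\eta u'''>0$. We have
$$(Pf)'=G'\,P(f'),\qquad(Pf)''=G''\,P(f')+(G')^2P(f'').$$
By induction, $P^rg$ is convex, has bounded first and second derivatives, and satisfies $(P^rg)'\ge(1-\kappa\eta)^r$.

It follows that every $A_j$, every $J_{j,k}$, and hence every $Z_{k,\ell}$ is a nonnegative, bounded, Lipschitz $C^1$ function of the path, nondecreasing in each coordinate. By (7),
$$\mathbb E[F\tau]=\frac{2\eta}n\sum_{k,\ell,i}\mathbb E[K_i\,\partial_iZ_{k,\ell}],$$
and every term of this sum is nonnegative.

Let $L=\lfloor1/\eta\rfloor$. Then $L\eta\ge1/2$, $n\ge4L$ and $(1-\kappa\eta)^L\ge e^{-2\kappa}$. From the definitions,
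$$A_j\ge c\quad(1\le j\le n-L),\qquad K_i\ge c/\sqrt T\quad(L\le i\le n-L).$$
Consider the triples with $2L\le k\le n-L$, $1\le\ell\le L$ and $k-\ell\le i<k$. There are at least $nL^2/8$ of them. For each one, keeping only the derivative of the factor $G'(X_i)$ in $Z_{k,\ell}$ gives
$$\partial_iZ_{k,\ell}\ge c\,\eta\,|u'''(X_i)| .$$
The recursion $\mathbb EX_{i+1}^2\le q^2\mathbb EX_i^2+2\eta$ gives $\mathbb EX_i^2\le4/3$. Hence $\mathbb P(|X_i|\le2)\ge2/3$, and so $\mathbb E|u'''(X_i)|\ge c$. Summing over these triples proves (21).

Now let $s(t)=\mathbb E\sin(tF)$. By (8),
$$s'(t)+tVs(t)=-t\,\mathbb E[(\tau-V)\sin(tF)].$$
Identity (8) extends to polynomials by truncation. It gives $\mathbb EF^6=5\,\mathbb E[\tau F^4]\le10\,\mathbb EF^4$, so $\|F\|_6^2\le10$. Using $|\sin y-y|\le|y|^3/6$, (9) and (21), we get for $t\ge0$
$$\mathbb E[(\tau-V)\sin(tF)]\ge t\,\mathbb E[F\tau]-\frac{t^3}6\|\tau-V\|_2\|F\|_6^3\ge\frac{ct-Ct^3}{\sqrt T}.$$
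Thus there is $t_0\in(0,1]$, depending only on $\kappa$, such that
$$\big(e^{Vt^2/2}s(t)\big)'\le-ct^2/\sqrt T\qquad(0\le t\le t_0).$$
Since $s(0)=0$ and $V\le2$, this gives $|s(t_0)|\ge c/\sqrt T$. The constants do not depend on $b$. Letting $b\to\infty$ and using (14), we obtain for the stationary chain
$$|\mathbb E\sin(t_0\widetilde W)|\ge c/\sqrt T .\tag{22}$$

### Step 2. Bias of order $\eta$

We use a first-order expansion in the manner of Talay and Tubaro [20]. Let $\bar x$ and $\bar x_\eta$ be the means of $\pi$ and $\pi_\eta$. Put
$$w(x)=e^{u(x)}\int_x^\infty(y-\bar x)e^{-u(y)}dy=e^{u(x)}\int_{-\infty}^x(\bar x-y)e^{-u(y)}dy .$$
These two expressions show that $w>0$. Since $|y-\bar x|\le C|u'(y)|$ for $|y|\ge1$, they also show that $w$ is bounded. The equation
$$w'=u'w-(x-\bar x)\tag{23}$$
then shows that all derivatives of $w$ have polynomial growth.

Choose $\varphi$ with $\varphi'=-w$, so that $\mathcal A\varphi=x-\bar x$. Taylor expansion to order four gives, for some fixed $r$,
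$$P\varphi-\varphi=\eta(x-\bar x)+\eta^2\Psi+O\big(\eta^{5/2}(1+|x|)^r\big),\qquad\Psi=\tfrac12(u')^2\varphi''-u'\varphi'''+\tfrac12\varphi''''.$$

Each moment of $\pi_\eta$ is bounded uniformly in $\eta$. Indeed, from the start $0$, each $X_k$ is a $\sqrt{4/3}$-Lipschitz function of the Gaussian noise and has $\mathbb EX_k^2\le4/3$, so Gaussian concentration applies. By Lemma 7, $\pi_\eta\to\pi$ weakly as $\eta\to0$. Hence $\pi_\eta(\Psi)\to\pi(\Psi)$. Integrating the expansion against $\pi_\eta$ gives
$$\bar x_\eta-\bar x=-\eta\,\pi(\Psi)+o(\eta).$$

We evaluate $\pi(\Psi)$ using $\pi(u'f)=\pi(f')$. Taking $f=u'\varphi''$ and $f=\varphi'''$ gives
$$\pi(\Psi)=\tfrac12\pi(u''\varphi'')=-\tfrac12\pi(u''w').$$
Differentiating (23) gives $w''-u'w'=u''w-1$. Multiply by $u'$ and integrate against $\pi$. The left side becomes $-\pi(u''w')$, and the right side becomes $\pi(u'''w)+\pi(u''w')$. Thus
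$$\pi(\Psi)=\tfrac14\pi(u'''w)<0 .$$
Consequently there is $\eta_0>0$ such that, for $\eta\le\eta_0$,
$$v:=W-\widetilde W=\sqrt T(\bar x_\eta-\bar x)\ge c\,\eta\sqrt T .\tag{24}$$

### Step 3. Wasserstein distance

From here on the chain is stationary. In dimension one, let $Z$ be any Gaussian variable. Since $\widetilde W$ is centered,
$$|\mathbb E\sin(t_0Z)|\le t_0|\mathbb EZ|\le t_0\mathcal W_1(\widetilde W,Z).$$
Hence $|\mathbb E\sin(t_0\widetilde W)|\le2t_0\mathcal W_1(\widetilde W,Z)$. By (22), $\widetilde W$ is at $\mathcal W_1$-distance at least $c/\sqrt T$ from every Gaussian law. The same holds for its translate $W$.

In dimension $d$, the coordinates are independent copies of the one-dimensional chain. The matrices $\Sigma$ and $\Sigma_\eta$ are positive multiples of $I$, bounded by $3I$. Since $|y-z|\ge d^{-1/2}\sum_i|y_i-z_i|$, both $\Sigma^{-1/2}W$ and $\Sigma_\eta^{-1/2}\widetilde W$ are at $\mathcal W_1$-distance at least $c\sqrt{d/T}$ from every Gaussian law on $\mathbb R^d$. By (24), also
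$$\mathcal W_1(\Sigma^{-1/2}W,\gamma)\ge|\mathbb E\,\Sigma^{-1/2}W|\ge c\,\eta\sqrt{dT}.$$
This proves both Wasserstein assertions.

### Step 4. Total variation

In dimension one, let $Z\sim N(0,\Sigma)$. Let $H$ be the $L^2$ distance between the square roots of the densities of $W$ and $Z$. Cauchy–Schwarz gives
$$|\mathbb Ef(W)-\mathbb Ef(Z)|\le H\big(\|f(W)\|_2+\|f(Z)\|_2\big).$$
Taking $f(y)=y$ gives $H\ge c\min(1,v)$. Taking $f(y)=\sin(t_0(y-v))$ and using (22) gives $2H\ge c/\sqrt T-\min(1,v)$. Together, these imply
$$H\ge c\min\big(1,\,T^{-1/2}+v\big).$$
Total variation is at least one minus the Hellinger affinity, and the affinity is multiplicative over products. In dimension $d$, (24) therefore gives
$$d_{\rm TV}(\Sigma^{-1/2}W,\gamma)\ge1-(1-H^2/2)^d\ge c\min(1,\delta^2).\qquad\blacksquare$$
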